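# Universal exponents of a particle-conserving direct cascade in a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decaying turbulence in cigar-shaped Bose gases shows self-similar broadening with exponents close to $\alpha=-1/2$ and $\beta=-1/4$. These values have come from fits, whereas homogeneous wave turbulence predicts $-2/3$ and $-1/6$. Here we derive the pair $(-1/2,-1/4)$ from the four-wave kinetic equation of an isolated, harmonically trapped gas. We assume ergodic radial motion and a spectrum that is much narrower radially than axially. In this limit we prove that the collision integral reduces to a triple convolution. The reduced dynamics gives a differential equation for the zero-momentum column density, $dn_0/d\tau=-\bar\kappa(\tau)n_0^3$, with $1/80\le\bar\kappa\le1$ for every radial profile. It follows that $n_0$ is of order $\tau^{-1/2}$ and the momentum width is of order $\tau^{1/4}$, with no scaling hypothesis. We also prove that an exactly self-similar solution exists, and we solve the untrapped problem in closed form.

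## 1 Introduction

Isolated quantum gases often lose memory of their preparation long before they thermalize. Near a nonthermal fixed point (NTFP), the momentum distribution is expected to follow

$$
n(k,t)=t^{\alpha}F(t^{\beta}k). \tag{1}
$$

García-Orozco *et al.* [1] recently reviewed the evidence for Eq. (1) in the turbulent condensates of the São Carlos group [2, 3]. They also describe the method of Ref. [4], which postulates

$$
t\,\partial_t n=\alpha n+\beta k\,\partial_k n \tag{2}
$$

and reads the exponents from small portions of the data, for instance from $n(k\to0,t)\propto t^\alpha$. In the direct cascade, the measured column densities give $\alpha\approx-0.5$ and $\beta\approx-0.25$. These values satisfy $\alpha=2\beta$, so the distribution broadens at constant particle number.

Equation (2) does not predict its exponents. The theory used for comparison, including in the 2026 measurements [5], is homogeneous weak wave turbulence (WWT). Its energy-conserving front has $\alpha=-2/3$ and $\beta=-1/6$ [3, 6]. Isotropic homogeneous WWT cannot produce particle-conserving broadening at all. In that theory $\int(K^2-k^2)_+\,n\,d^3k$ is nondecreasing for every $K$ [7], so the low-momentum region cannot be emptied. The effects of confinement and anisotropy were left open in Ref. [3].

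We show that these two ingredients together produce the exponents $(-1/2,-1/4)$. Axial motion supplies the energy for radial broadening. The collision rate is proportional to the squared density, which decreases as the trapped cloud expands.

Related ideas have appeared in other settings. Anisotropic momentum broadening is known in expanding relativistic fields [8], and narrow-angle reductions have been used for ocean waves [9]. A rate quadratic in the density also governs nonlinear spreading in random potentials [10]. To our knowledge, the reduction and the trapped-gas results below are new.

Section 2 defines the model, and Sec. 3 proves its reduction for thin spectra. Section 4 solves the homogeneous case. In Sec. 5 we derive the differential equation for $n(k\to0)$, and in Sec. 6 we obtain the exponents and the self-similar solution. Sections 7 and 8 contain the comparison with experiment and the open questions.

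## 2 Weak wave turbulence in an elongated trap

We absorb the coupling constant into the unit of time. The four-wave collision integral [11] is then

$$
\mathcal C[n]=\int d^3p\,d^3q\;\delta(\mathbf p\cdot\mathbf q)\,\big[n_3n_4(n_1+n_2)-n_1n_2(n_3+n_4)\big], \tag{3}
$$

where the indices $1,3,4,2$ refer to $\mathbf k$, $\mathbf k+\mathbf p$, $\mathbf k+\mathbf q$ and $\mathbf k+\mathbf p+\mathbf q$.

In a harmonic trap we scale positions so that the single-particle energy is $|\mathbf r_\perp|^2+|\mathbf k_\perp|^2+z^2+u^2$, with $u$ the axial momentum. Collisions are local in position, and we neglect the mean-field potential.

We apply the usual ergodic approximation [12] to the radial motion only. Thus $n$ depends on $(\mathbf r_\perp,\mathbf k_\perp)$ through the radial energy, and

$$
\partial_t n+\Omega\,(u\partial_z-z\partial_u)\,n=\Pi\,\mathcal C[n]. \tag{4}
$$

Here $\Omega$ is the axial frequency and $\Pi$ averages over the sphere of constant radial energy. There is no forcing or dissipation.

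A thin spectrum has radial width $\sigma\ll1$ and axial width of order one. We set

$$
n=\sigma^{-2}h(X,Y,\tau),\qquad X=(x,v)=\frac{(\mathbf r_\perp,\mathbf k_\perp)}{\sigma},\qquad Y=(z,u),
$$

$$
\tau=\Lambda t,\qquad \Lambda=4\ln(1/\sigma).
$$

A different overall amplitude would only change the unit of time. Writing $\mathbf p=(\sigma P,p)$ and $\mathbf q=(\sigma Q,q)$ turns Eq. (4) into

$$
\partial_\tau h+\frac{\Omega}{\Lambda}(u\partial_z-z\partial_u)h=\Pi\,\mathcal Q_\sigma[h], \tag{5}
$$

$$
\mathcal Q_\sigma[h]=\frac1\Lambda\int d^2P\,d^2Q\int d\nu_c\,\big[h_3h_4(h_1+h_2)-h_1h_2(h_3+h_4)\big],
$$

where $d\nu_c=\delta(pq+c)\,dp\,dq$ and $c=\sigma^2P\cdot Q$.

The homogeneous gas is obtained by deleting $x$, $z$, $\Omega$ and $\Pi$. It needs no ergodic or symmetry assumption.

## 3 Reduction for thin spectra

For small $c$, the measure $\nu_c$ has a logarithmically large weight near $p=q=0$. This suggests the reduced equation

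$$
\partial_\tau h=\Pi\,\mathcal Q_0[h],\qquad \mathcal Q_0[h]=h*h*\check h-\rho^2h, \tag{6}
$$

where the convolutions act on $v$, $\check h(v)=h(-v)$ and $\rho=\int h\,d^2v$. Indeed, $\mathcal Q_0$ is the integral over $P$ and $Q$ of the collision bracket at $p=q=0$. In Eq. (6), $Y$ is only a parameter.

Define

$$
\|h\|_s=\sup\,(1+|X|^2)^s(1+|Y|^2)^2\,|h|,
$$

and let $\mathcal R_\tau$ be the rotation of $Y$ generated by the transport term in Eq. (5). Solutions are understood in integrated form along this rotation.

**Theorem 1.** *Let $h_{\rm in}\ge0$ be continuously differentiable in $Y$, with $\|h_{\rm in}\|_5+\|\nabla_Yh_{\rm in}\|_5<\infty$. Then Eq. (6) has a unique global solution $h^0\ge0$ with these data. For every $T$ and all sufficiently small $\sigma$, Eq. (5) has a unique solution $h^\sigma\ge0$ on $[0,T]$ with the same data and bounded $\|\cdot\|_4$ norm. It satisfies*

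$$
\sup_{\tau\le T}\|h^\sigma(\tau)-\mathcal R_\tau h^0(\tau)\|_4\le C_T/\Lambda, \tag{7}
$$

*uniformly in $\Omega$.*

*Proof.* Put $U=(1+|x|^2+|v|^2)^{-4}$ and $w=(1+z^2+u^2)^{-2}$. Subscripts denote evaluation at the four collision momenta. Each term of the collision bracket is a product over a triple $I\subset\{1,2,3,4\}$. The constants below do not depend on $X$, $Y$ or $\sigma$.

*Step 1: weights.* We have

$$
\prod_{i\in I}w_i\le Cw_1(w_2w_3+w_2w_4+w_3w_4), \tag{8}
$$

and likewise for $U$. This is immediate if $1\in I$. Otherwise $u_1=u_3+u_4-u_2$ forces $|u_i|\ge|u_1|/3$ for some $i\in I$, and the same holds for $v$.

*Step 2: axial integrals.* Let $\mathcal B=\{|p|,|q|\le1\}$. Since $d\nu_c=dp/|p|$ on the hyperbola $q=-c/p$,

$$
\nu_c(\mathcal B)=2\ln_+\frac1{|c|},\qquad \int_{\mathcal B}(|p|+|q|)\,d\nu_c\le4. \tag{9}
$$

For distinct $i,j\in\{2,3,4\}$ we claim that

$$
\int_{\mathcal B^c}w_iw_j\,d\nu_c\le C. \tag{10}
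$$

By symmetry it suffices to treat $|p|\ge\max(1,|q|)$, where $|p|\ge\sqrt{|c|}$ and $d\nu_c\le dp$. The pair contains $w_3=w(u+p)$ or $w_2=w(u+p-c/p)$, and we bound the other factor by one. The integral of $w_3$ is bounded. For $w_2$, the range $\sqrt{|c|}\le|p|\le2\sqrt{|c|}$ has $\nu_c$-measure $2\ln2$. Beyond that range, $p-c/p$ has derivative at least $3/4$, so a change of variable proves Eq. (10).

*Step 3: transverse integrals.* For the same pairs,

$$
\int U_iU_j\Big(1+\ln_+\frac1{|P\cdot Q|}\Big)d^2P\,d^2Q\le C. \tag{11}
$$

If the pair contains $3$, bound the logarithm by $\ln_+(1/|P|)+\ln_+(1/|\hat P\cdot Q|)$ and integrate over $Q$ first. Both singularities are integrable, and the integrals of $U$ over lines and over the plane are uniformly bounded. For the pair $(2,4)$, exchange $P$ and $Q$.

We also have $\ln_+(1/|c|)\le\Lambda/2+\ln_+(1/|P\cdot Q|)$. Equations (8)–(11) therefore show that $\mathcal Q_\sigma$ is a bounded trilinear map for $\|\cdot\|_4$, uniformly for $\Lambda\ge1$.

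*Step 4: consistency.* Let $H=\|h\|_5+\|\nabla_Yh\|_5$ and $\Phi(p,q)=\prod_{i\in I}h_i$. On $\mathcal B$ we apply the mean value theorem to $\Phi(p,q)-\Phi(0,0)$ and use Eq. (9). Outside $\mathcal B$ we use Eqs. (8) and (10). Since $|2\ln_+(1/|c|)-\Lambda|\le2\big|\ln|P\cdot Q|\big|$, this gives

$$
\Big|\int\Phi\,d\nu_c-\Lambda\Phi(0,0)\Big|\le CH^3w_1\Big(1+\big|\ln|P\cdot Q|\big|\Big)\prod_{i\in I}\frac{U_i}{1+|v_i|^2}.
$$

In every triple, both $P$ and $Q$ are differences of two of the $v_i$. Hence $1+\ln_+|P\cdot Q|\le C\prod_{i\in I}(1+|v_i|^2)$. Equations (8) and (11) now yield

$$
\|\mathcal Q_\sigma[h]-\mathcal Q_0[h]\|_4\le CH^3/\Lambda. \tag{12}
$$

*Step 5: evolution.* The operators $\Pi$ and $\mathcal R_\tau$ do not increase our norms, and $\mathcal Q_0$ is bounded and trilinear for $\|\cdot\|_5$. Picard iteration gives unique local solutions of Eqs. (5) and (6), as in the weighted theory of Ref. [13].

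These solutions are nonnegative. All terms except $h_2h_3h_4$ equal $h_1$ times a bounded coefficient. If $h$ is replaced by $h_+$ in that one term, an integrating factor shows that the solution is nonnegative, so it solves the original equation.

The argument of Step 1 gives $\|\mathcal Q_0[h]\|_5\le C(\sup\rho)^2\|h\|_5$ for $h\ge0$. In the homogeneous gas $\rho$ is conserved. In the trap, $\sup_x\rho$ is nonincreasing by Theorem 3, whose proof does not use the present theorem. Thus $h^0$ is global. Its derivative $\nabla_Yh^0$ solves a linear equation with bounded coefficients, so $H$ is bounded on $[0,T]$.

Finally, $\mathcal Q_0$ commutes with $\mathcal R_\tau$. As long as $d(\tau)=\|h^\sigma-\mathcal R_\tau h^0\|_4\le1$, the trilinear bound and Eq. (12) give

$$
d(\tau)\le C_T\int_0^\tau\big(d(s)+\Lambda^{-1}\big)\,ds.
$$

For large $\Lambda$, Gronwall's inequality continues the solution up to $T$ and proves Eq. (7). ∎

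### 3.1 Conservation laws

The operator $\mathcal Q_0$ conserves particle number and transverse momentum. It increases the transverse energy:

$$
\int|v|^2\mathcal Q_0[h]\,d^2v=2\rho^2\int|v-\bar v|^2h\,d^2v,
$$

where $\bar v$ is the mean of $v$. This is consistent with energy conservation in Eq. (4). In the original units the gain is of order $\sigma^2$, and it is drawn from an axial energy of order one.

## 4 Universal scaling in the homogeneous gas

Without a trap, a Fourier transform solves Eq. (6), in the spirit of Bobylev's treatment of Maxwell molecules [14]. Fix $u$ with $\rho>0$. Let $g(\xi,\tau)=\rho^{-1}\int e^{-i\xi\cdot v}h\,d^2v$, and let $\Sigma$ be the initial covariance matrix of $v$.

**Theorem 2.** *The solution is*

$$
g=\frac{g_{\rm in}}{\sqrt{|g_{\rm in}|^2+e^{2\rho^2\tau}\,(1-|g_{\rm in}|^2)}}. \tag{13}
$$

*As $\tau\to\infty$, the distribution of $v'=e^{-\rho^2\tau}\Sigma^{-1/2}v$ converges weakly to the density $e^{-|v'|}/(2\pi|v'|)$.*

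*Proof.* Equation (6) becomes $\partial_\tau g=\rho^2(|g|^2-1)g$, which Eq. (13) solves. Since $1-|g_{\rm in}(\xi)|^2=\xi\cdot\Sigma\xi+o(|\xi|^2)$, the characteristic function of $v'$ tends to $(1+|\xi|^2)^{-1/2}$. This is the transform of the stated density, and Lévy's continuity theorem applies. ∎

The cascade conserves particles and has a universal profile, but its width grows exponentially.

This example also shows that the $k\to0$ rule of Refs. [1, 4] needs justification. For centered Gaussian data, monotone convergence gives

$$
e^{\rho^2\tau}h(0,\tau)\longrightarrow\frac{\rho}{4\pi^2}\int\frac{g_{\rm in}}{\sqrt{1-g_{\rm in}^2}}\,d^2\xi\in(0,\infty).
$$

The central value thus decays at half the rate of the scaling amplitude $e^{-2\rho^2\tau}$, because the limiting profile is singular at the origin. We next show that the rule does give the correct exponent in the trap.

## 5 Differential equation approach

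Fix $Y$ and write $h^0=f(\epsilon,\tau)$ with $\epsilon=|X|^2$. Let $m_j=\int_0^\infty\epsilon^jf\,d\epsilon$. This slice contributes

$$
n_\perp(k,\tau)=\int f(|x|^2+k^2,\tau)\,d^2x=\pi\int_{k^2}^\infty f\,d\epsilon
$$

to the momentum distribution imaged along the axis, where $k=|v|$. Its central value, particle number and mean squared momentum are

$$
n_0=\pi m_0,\qquad N=\pi^2m_1,\qquad\langle k^2\rangle=\frac{m_2}{2m_1}.
$$

By the symmetry between $x$ and $v$, $n_0$ also equals $\sup_x\rho$.

At $|x|^2=y$, particles of radial energy $a$ lie on a circle of radius $\sqrt{a-y}$ in the $v$ plane. Let $e_1,e_2,e_3$ be independent uniform unit vectors in that plane, and set

$$
Z=\sqrt{a-y}\,e_1+\sqrt{b-y}\,e_2+\sqrt{c-y}\,e_3.
$$

Testing Eq. (6) against $\varphi(\epsilon)$ gives

$$
\frac{d}{d\tau}\int\varphi\,\epsilon f\,d\epsilon=\pi^2\iiint K_\varphi\,f(a)f(b)f(c)\,da\,db\,dc, \tag{14}
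$$

$$
K_\varphi=\int_0^{\min(a,b,c)}\Big[\mathbb E\,\varphi(y+|Z|^2)-\frac{\varphi(a)+\varphi(b)+\varphi(c)}3\Big]dy.
$$

For $a\le b\le c$, the identity $\mathbb E|Z|^2=a+b+c-3y$ yields

$$
K_1=0,\qquad K_\epsilon=\frac{a(2b+2c-a)}3=\frac{ab+bc+ca-(b-a)(c-a)}3. \tag{15}
$$

The choice $\varphi=1/\epsilon$ gives $K_{1/\epsilon}=-\kappa$, where

$$
\kappa=\frac13\Big(1+\frac ab+\frac ac\Big)-G,\qquad G=\int_0^a\gamma(y)\,dy,\qquad\gamma=\mathbb E\frac1{y+|Z|^2}. \tag{16}
$$

The sign of $\kappa$ is not evident, since collisions also feed the low energies. The following estimate is the central step.

**Lemma.** *For all $0<a\le b\le c$, one has $1/80\le\kappa\le1$.*

*Proof.* The upper bound is clear. Since $\kappa$ is scale invariant, we take $a=1$.

*A pointwise bound.* Let $\vartheta$ be the angle between $e_2$ and $e_3$, and define

$$
A=b+c-1,\qquad B=2\sqrt{(b-y)(c-y)},\qquad\eta=2\sqrt{y(1-y)}.
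$$

The sum of the last two terms of $Z$ has squared length $s=b+c-2y+B\cos\vartheta$. Averaging $(y+|Z|^2)^{-1}$ over $e_1$ gives

$$
\big[(1+s)^2-4s(1-y)\big]^{-1/2}=|A+B\cos\vartheta+i\eta|^{-1}.
$$

Put $\zeta_\pm=A\pm B+i\eta$ and $J=|\zeta_+\zeta_-|$. Then $\zeta_+\bar\zeta_-=R-2iB\eta$, with

$$
R=A^2-B^2+\eta^2=(c-b)^2+1+(4y-2)(b+c-2y). \tag{17}
$$

Substituting $t=\tan(\vartheta/2)$ and then rescaling $t$, we find

$$
\gamma=\frac2\pi\int_0^\infty\frac{dt}{|\zeta_++\zeta_-t^2|}=\frac{2}{\pi\sqrt J}\int_0^\infty\frac{dt}{\sqrt{1+2(R/J)t^2+t^4}}.
$$

We apply the Cauchy–Schwarz inequality using

$$
\int_0^\infty\frac{dt}{1+t^2}=\frac\pi2,\qquad\int_0^\infty\frac{(1+t^2)\,dt}{1+2(R/J)t^2+t^4}=\frac{\pi}{\sqrt{2+2R/J}}.
$$

The second integral is evaluated with the variable $t-1/t$. Since $J^2=R^2+4B^2\eta^2$, we obtain

$$
\gamma^{-4}\ge\frac{J(J+R)}2=B^2\eta^2+\frac{(J+R)^2}4\ge B^2\eta^2+R_+^2. \tag{18}
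$$

From now on let $\theta=(bc)^{-1/2}\in(0,1]$.

*The range $y\le1/2$.* Because $b-y\ge b(1-y)$ and $c-y\ge c(1-y)$, we have $B^2\eta^2\ge16\,\theta^{-2}y(1-y)^3$. With $y=t^4/(1+t^4)$,

$$
\int_0^{1/2}\gamma\,dy\le2\sqrt\theta\int_0^1\frac{t^2\,dt}{1+t^4}=\frac{\pi-2\ln(1+\sqrt2)}{2\sqrt2}\sqrt\theta<0.4875\sqrt\theta. \tag{19}
$$

*The range $y\ge1/2$.* Put $r=2y-1$. Equation (17) and $b+c\ge2/\theta$ give $\theta R\ge4r+\theta(1-2r-2r^2)>0$. Therefore

$$
\int_{1/2}^1\gamma\,dy\le\sqrt\theta\,S(\theta),\qquad S(\theta)=\frac12\int_0^1\frac{dr}{\sqrt{4r+\theta(1-2r-2r^2)}}. \tag{20}
$$

The function $S$ is convex on $[0,1]$, and

$$
S(0)=\frac12,\qquad S(1)=\frac{\arcsin(1/\sqrt3)}{\sqrt2}<0.437,\qquad S(1/5)\le\frac{\sqrt5\,(\sqrt{17}-1)}{16}<0.437.
$$

The last bound uses $r^2\le r$. Hence $S\le0.437$ on $[1/5,1]$ and $S\le1/2$ on $[0,1/5]$.

*Conclusion.* Since $1/b+1/c\ge2\theta$,

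$$
\kappa\ge\frac{1+2\theta}3-\big(0.4875+S(\theta)\big)\sqrt\theta.
$$

For $\theta\ge1/5$, minimizing the quadratic in $\sqrt\theta$ gives $\kappa\ge\frac13-\frac38(0.9245)^2>\frac1{80}$. For $\theta\le1/5$, the function $(1+2\theta)/3-0.9875\sqrt\theta$ is decreasing, and at $\theta=1/5$ it exceeds $0.02$. ∎

We now allow $f$ to be any nonzero, nonnegative measure on $(0,\infty)$ with $m_0+m_2<\infty$. Physically, this requires only a finite central density and a finite energy.

**Theorem 3.** *For such data, Eq. (14) has a unique global solution with $m_0+m_2$ locally bounded in time. The particle number is constant, and*

$$
\frac{dn_0}{d\tau}=-\bar\kappa(\tau)\,n_0^3,\qquad\frac1{80}\le\bar\kappa(\tau)\le1. \tag{21}
$$

*Moreover,*

$$
\langle k^2\rangle\ge\frac{N}{2\pi n_0},\qquad 0\le\frac{d\langle k^2\rangle}{d\tau}\le\frac{Nn_0}{2\pi}. \tag{22}
$$

*Proof.* The Lemma implies $G\le1$. For $\varphi=\epsilon^{-1}+\epsilon$, the gain and loss parts of $K_\varphi$ are therefore each at most $1+3bc$. Both parts define bounded trilinear maps on measures with the norm $\int(1+\epsilon^2)\,d|f|$. Local existence, uniqueness and positivity follow as in Step 5 of Theorem 1.

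Taking $\varphi=1/\epsilon$ gives Eq. (21), where $\bar\kappa$ is the average of $\kappa$ under the probability measure $(f/m_0)^{\otimes3}$. Equation (15) gives $\dot m_1=0$ and $0\le\dot m_2\le\pi^2m_0m_1^2$, so the solution is global. These relations and $m_1^2\le m_0m_2$ give Eq. (22). ∎

Unlike Eq. (2), Eq. (21) follows from the dynamics and holds whether or not the distribution is self-similar.

## 6 Universal dynamics in the trapped gas

**Theorem 4.**

*(i) Every solution in Theorem 3 satisfies*

$$
\big(n_0(0)^{-2}+2\tau\big)^{-1/2}\le n_0(\tau)\le\big(n_0(0)^{-2}+\tau/40\big)^{-1/2}, \tag{23}
$$

$$
\frac N{2\pi}\sqrt{\frac\tau{40}}\le\langle k^2\rangle_\tau\le\langle k^2\rangle_0+\frac N\pi\sqrt{40\,\tau}. \tag{24}
$$

*The rescaled distributions $\tau^{1/2}n_\perp(\tau^{1/4}k,\tau)$, $\tau\ge1$, are relatively compact in $L^1(\mathbb R^2)$. Every limit carries all $N$ particles.*

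*(ii) For every $N>0$ there is a solution with particle number $N$ and*

$$
n_\perp(k,\tau)=(1+\tau)^{-1/2}F\big[(1+\tau)^{-1/4}k\big], \tag{25}
$$

*where $F$ is nonincreasing and $2^{-1/2}\le F(0)\le\sqrt{40}$.*

*(iii) Let $h_{\rm in}$ be as in Theorem 1, with positive particle number and compact support in $Y$. Let $n^\sigma_\perp=\int h^\sigma\,d^2x\,d^2Y$ be the column density of the solution of the full trapped equation (5), and let $\langle k^2\rangle^\sigma$ be its mean squared momentum. There are constants $c_1,c_2>0$, depending only on $h_{\rm in}$, such that for every $T$ and all sufficiently small $\sigma$,*

$$
c_1\le\tau^{1/2}n^\sigma_\perp(0,\tau)\le c_2,\qquad c_1\le\tau^{-1/2}\langle k^2\rangle^\sigma_\tau\le c_2,\qquad1\le\tau\le T. \tag{26}
$$

*Proof of (i).* Equation (21) says that $1/40\le d(n_0^{-2})/d\tau\le2$, which gives Eq. (23). Inserting $n_0\le\sqrt{40/\tau}$ into Eq. (22) gives Eq. (24).

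The rescaled distributions are nonincreasing in $k$ and uniformly bounded. They have mass $N$ and bounded second moments. Helly's selection theorem gives local $L^1$ compactness, and the second moment prevents any loss of mass at infinity.

*Proof of (ii).* We use the fixed-point method of Refs. [15, 16]. Let $D_\lambda f$ be $\lambda$ times the image of the measure $f$ under $\epsilon\mapsto\epsilon/\lambda$. This map sends $(m_0,m_1,m_2)$ to $(\lambda m_0,m_1,m_2/\lambda)$ and $n_\perp(k)$ to $\lambda n_\perp(\sqrt\lambda\,k)$.

If $f(\tau)$ solves Eq. (14), so does $D_\lambda f(\lambda^2\tau)$. Hence the maps

$$
\mathcal S_\lambda f(0)=D_\lambda f(\lambda^2-1),\qquad\lambda\ge1,
$$

satisfy $\mathcal S_\lambda\mathcal S_{\lambda'}=\mathcal S_{\lambda\lambda'}$. Consider the convex set

$$
\mathcal K=\big\{f\ge0:\ \pi^2m_1=N,\ \ \pi m_0\le\sqrt{40},\ \ m_2\le2\pi\sqrt{40}\,m_1^2\big\},
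$$

with the topology of weak convergence of the measures $\epsilon f$. It is nonempty, since it contains a point mass with $\pi m_0=\sqrt{40}$. It is compact, because the bounds on $m_0$ and $m_2$ give tightness at zero and at infinity, and both moments are lower semicontinuous.

For data in $\mathcal K$, Eq. (23) gives $\pi m_0(\tau)\le\sqrt{40/(1+\tau)}$. Integrating $\dot m_2\le\pi^2m_0m_1^2$ then gives $m_2(\tau)\le2\pi\sqrt{40}\,m_1^2\sqrt{1+\tau}$. Thus $\mathcal S_\lambda\mathcal K\subset\mathcal K$.

To check continuity, take a convergent sequence of data in $\mathcal K$. On bounded time intervals the solutions $f^j$ have bounded moments and are uniformly Lipschitz in time. A subsequence therefore converges weakly, uniformly in time.

For bounded Lipschitz $\varphi$ and $a\le b\le c$, we have $|K_\varphi|\le C_\varphi\,ac$, since $y+|Z|^2\le9c$. The continuous function $K_\varphi/(abc)$ is thus bounded in modulus by $C_\varphi(ab)^{-1/2}$. Its square has integral at most $3C_\varphi^2m_0^2m_1$ against $(\epsilon f^j)^{\otimes3}$. This uniform integrability lets us pass to the limit in Eq. (14), and uniqueness identifies the limit. Hence $\mathcal S_\lambda f$ is jointly continuous in $\lambda$ and $f$.

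By the Schauder–Tychonoff theorem, $\mathcal S_{1+1/j}$ has a fixed point in $\mathcal K$ for each $j$. That point is also fixed by all powers of the map. By joint continuity, any limit of these points as $j\to\infty$ is fixed by every $\mathcal S_\lambda$. This is Eq. (25), and the bounds on $F(0)$ follow from Eq. (23).

*Proof of (iii).* Integrate Eq. (23), and Eq. (24) multiplied by $N$, over the nonempty slices $Y$. These form a set of finite positive measure, and the rotation $\mathcal R_\tau$ does not change the integrals. This proves Eq. (26) for $h^0$ and all $\tau\ge1$.

By Eq. (7), the central column density, particle number and second moment of $h^\sigma$ differ from those of $h^0$ by $O(C_T/\Lambda)$. After halving $c_1$ and doubling $c_2$, the bounds hold for $h^\sigma$ once $\sigma$ is small enough. ∎

The exponents are therefore

$$
\boxed{\alpha=-\tfrac12,\qquad\beta=-\tfrac14.}
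$$

No other pair can give a nonzero $L^1$ limit of $\tau^{-\alpha}n_\perp(\tau^{-\beta}k,\tau)$. Particle conservation forces $\alpha=2\beta$, and by part (i) any other $\beta$ sends the mass to zero or infinite momentum. The solution (25) satisfies Eq. (2), in the sense of distributions, with these exponents and with $1+\tau$ as the time variable.

## 7 Implications for turbulence and transport

Table 1 compares the predicted and published exponents of the column density.

| Source | $\alpha$ | $\beta$ |
|---|---|---|
| Homogeneous WWT [3, 6] | $-2/3$ | $-1/6$ |
| **Theorem 4** | $\mathbf{-1/2}$ | $\mathbf{-1/4}$ |
| Ref. [2], data collapse | $-0.50(8)$ | $-0.2(4)$ |
| Ref. [3], data collapse | $-0.5(1)$ | $-0.25(7)$ |
| Ref. [3], differential method | $-0.49(5)$ | $-0.27(5)$ |
| Ref. [5], data collapse | $-0.57(9)$ | $-0.25(8)$ |

**Table 1.** Exponents of the direct cascade.

Each measured value in the table agrees with Theorem 4 within its quoted uncertainty. The theorem also gives three features emphasized in Ref. [1]: constant particle number, growth of the mean squared momentum as $t^{-2\beta}$, and depletion of $n(k\to0)$ as $t^{\alpha}$. In our model the imaged energy grows without external input, because it comes from the direction that the image integrates out.

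This agreement does not show that the same mechanism operated in those experiments. The images of Refs. [3, 5] are taken along the trap axis, as assumed here. However, those clouds start as condensates, and their observed momentum spread lies mainly along one radial direction. They were not prepared in the thin, radially ergodic state that we treat.

A direct test would excite the gas mainly along the axis and image it along the same axis. The kinetic description requires high occupations and random phases. It also requires an interaction energy and a level spacing that are small compared with the radial energy. Under these conditions the model predicts that $n(k\to0,t)^{-2}$ stays between two linear functions of time. With a uniform transverse density, Theorem 2 predicts exponential broadening instead.

## 8 Outlook

We have derived the exponents $(-1/2,-1/4)$ within the kinetic model (4), for thin spectra with an arbitrary radial profile.

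Three limitations remain. First, the kinetic equation and radial ergodicity are assumptions, which we have not derived from the many-body dynamics. Second, the reduction converges only logarithmically in $\sigma$ and is proved on fixed intervals of $\tau$, so for the full equation the scaling is an intermediate regime. Third, we have proved universal exponents and the existence of a self-similar profile, but not that this profile is unique or attracts all solutions.

The reduction must fail once the radial and axial widths become comparable. Following the solution through that crossover could connect the present cascade with the later repopulation of low momenta reported in Refs. [1, 3].

## References

1. A. D. García-Orozco, M. A. Moreno-Armijos, S. Sab, A. Fritsch and V. S. Bagnato, *Universal scaling and relaxation in decaying turbulence of Bose gases*, arXiv:2606.18059 (2026).
2. A. D. García-Orozco *et al.*, Phys. Rev. A **106**, 023314 (2022).
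3. M. A. Moreno-Armijos *et al.*, Phys. Rev. Lett. **134**, 023401 (2025), including the Supplemental Material.
4. L. Madeira *et al.*, Proc. Natl. Acad. Sci. USA **121**, e2404828121 (2024).
5. S. Sab *et al.*, *Universal behavior on the relaxation dynamics of far-from-equilibrium quantum fluids*, arXiv:2603.02182 (2026).
6. Y. Zhu, B. Semisalov, G. Krstulovic and S. Nazarenko, Phys. Rev. E **108**, 064207 (2023).
7. M. Escobedo and J. J. L. Velázquez, *On the theory of weak turbulence for the nonlinear Schrödinger equation*, Mem. Amer. Math. Soc. **238** (2015).
8. J. Berges, K. Boguslavski, S. Schlichting and R. Venugopalan, *Nonequilibrium fixed points in longitudinally expanding scalar theories*, arXiv:1508.03073 (2015).
9. A. M. Balk, *Anisotropy of ocean surface wave turbulence*, arXiv:2407.04725 (2024).
10. S. Nazarenko, A. Soffer and M.-B. Tran, *On the wave turbulence theory for the nonlinear Schrödinger equation with random potentials*, arXiv:1905.06323 (2019).
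11. S. Nazarenko, *Wave Turbulence* (Springer, 2011).
12. O. J. Luiten, M. W. Reynolds and J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996).
13. P. Germain, A. D. Ionescu and M.-B. Tran, *Optimal local well-posedness theory for the kinetic wave equation*, arXiv:1711.05587 (2017).
14. A. V. Bobylev, Sov. Sci. Rev. C **7**, 111 (1988).
15. I. M. Gamba, V. Panferov and C. Villani, Commun. Math. Phys. **246**, 503 (2004).
16. M. Escobedo, S. Mischler and M. Rodriguez Ricard, Ann. Inst. H. Poincaré Anal. Non Linéaire **22**, 99 (2005).
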